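\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Illumination Bodies beyond Projective Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Werner's asymptotic formula for the volume of illumination bodies for every convex body in a Finsler manifold, with continuous weights and with no assumption on curvature. In Cartan--Hadamard manifolds the formula also holds when the illumination body is defined by convex hulls, which answers a question of Assouline, Sch\"utt and Werner. In the appendix we show that this version fails in general Riemannian manifolds.

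We also determine the weights for which all weighted illumination bodies are convex. This disproves, in every dimension $n\ge3$, the conjecture of Assouline, Besau and Werner that hyperbolic illumination bodies are convex.
\end{abstract}

\section{Introduction and main results}

The illumination body of a convex body $K\subset\RR^n$ consists of the points $z$ for which the cone from $z$ over $K$ adds at most $\delta$ to the volume of $K$. Werner \cite{W} introduced it and proved that its volume exceeds that of $K$ by $(c_n+o(1))\delta^{2/(n+1)}$ times the affine surface area of $K$, with error $o(\delta^{2/(n+1)})$ if that area vanishes. Here
\[
c_n=\frac12\left(\frac{n(n+1)}{\vol_{n-1}(B_2^{n-1})}\right)^{\frac2{n+1}} .
\]
The analogous formula for floating bodies is due to Sch\"utt and Werner \cite{SW}, and to Besau and Werner \cite{BW} in space forms.

Assouline, Besau and Werner \cite[Thm.~1.10]{ABW} extended Werner's formula to continuous weights on $\RR^n$. This covers space forms and projective Finsler geometries, whose geodesics are straight lines. Assouline, Sch\"utt and Werner \cite[Thm.~1]{ASW} then proved the unweighted formula for convex bodies in Riemannian manifolds with Ricci curvature bounded below. They replaced the convex hull of $z$ and $K$ by the union of the minimizing geodesics from $z$ to $K$, and asked whether the formula holds for the convex hull itself, say in a Cartan--Hadamard manifold.

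We prove a common extension of these two theorems, answer this question, and settle the convexity conjecture of \cite{ABW}.

\subsection{Illumination bodies in Finsler manifolds}

Let $(M,F)$ be a Finsler manifold of dimension $n\ge2$. The metric $F$ is smooth and strongly convex off the zero section, and need not be reversible. We assume only that every ordered pair of points is joined by a minimizing geodesic, as is the case if $M$ is connected and forward or backward complete.

As in \cite{ASW}, a set is \emph{convex} if it contains every minimizing geodesic between two of its points. A \emph{convex body} is a compact convex set with nonempty interior. We write $[z,K]$ for the union of the minimizing geodesics from $z$ to points of $K$.

Fix an auxiliary Riemannian metric $g$, with volume $\vol$ and Hausdorff measure $\cH^{n-1}$. For a continuous function $\varphi$ put $\vol^\varphi(A)=\int_A\varphi\,\dd\vol$. Every measure with a positive continuous density is of this form, in particular the Busemann and Holmes--Thompson volumes.

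\begin{definition}
For a convex body $K$, a continuous $\varphi>0$ and $\delta>0$, let
\[
V(z)=\vol^\varphi([z,K]\setminus K),\qquad \cI_\delta^\varphi(K)=\{z\in M:V(z)\le\delta\}.
\]
\end{definition}

We show in Section~\ref{sec:prelim} that for almost every $x\in\partial K$ the \emph{normal curvature}
\[
k_x(v)=\lim_{t\to0^+}\frac{2\operatorname{dist}_g(\exp_x(tv),K)}{t^2},\qquad v\in T_x\partial K,
\]
exists, where $\exp$ is the exponential map of $F$. In general $k_x$ is not a quadratic form. We define the curvature of $K$ by the $g$-volume of the Dupin indicatrix $D_x=\{k_x\le1\}$:
\[
H_{n-1}(K,x)=\left(\frac{\vol_{n-1}(B_2^{n-1})}{\vol_{n-1}(D_x)}\right)^2\in[0,\infty].
\]
If $F$ is the norm of $g$, then $k_x$ is the second fundamental form and $H_{n-1}$ is the generalized Gauss--Kronecker curvature.

\begin{theorem}\label{thm:main}
Let $K$ be a convex body in $(M,F)$, and let $\varphi>0$ and $\psi$ be continuous on $M$. Then
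\begin{equation}\label{eq:main}
\lim_{\delta\to0^+}\frac{\vol^\psi(\cI^\varphi_\delta(K)\setminus K)}{\delta^{\frac2{n+1}}}
=c_n\int_{\partial K}H_{n-1}(K,x)^{\frac1{n+1}}\varphi(x)^{-\frac2{n+1}}\psi(x)\,\cH^{n-1}(\dd x),
\end{equation}
and the integral is finite.
\end{theorem}

Taking for $M$ an open convex neighborhood of $K$ in $\RR^n$ gives \cite[Thm.~1.10]{ABW}. Taking $F$ Riemannian and $\varphi=\psi=1$ gives \cite[Thm.~1]{ASW} without the bound on the Ricci curvature.

\subsection{Illumination bodies defined by convex hulls}

Now let $F$ be the norm of $g$. Let $\conv A$ be the smallest closed convex set containing $A$, and put
\[
\widehat V(z)=\vol^\varphi(\conv(K\cup\{z\})\setminus K),\qquad
\widehat\cI^\varphi_\delta(K)=\{z\in M:\widehat V(z)\le\delta\}.
\]
This is the form of the definition used in \cite{W,ABW}. Outside constant curvature, convex hulls are hard to describe even for finite sets; see \cite{LP}.

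Let $K_t=\{y:d(y,K)\le t\}$. We call $K$ \emph{stable} if $\conv K_t\subset K_{Ct}$ for some $C$ and all small $t>0$. In a Cartan--Hadamard manifold $d(\cdot,K)$ is convex, so every convex body is stable.

\begin{theorem}\label{thm:hull}
If $K$ is a stable convex body in a Riemannian manifold, then \eqref{eq:main} holds with $\widehat\cI^\varphi_\delta(K)$ in place of $\cI^\varphi_\delta(K)$. In particular, this is true for every convex body in a Cartan--Hadamard manifold.
\end{theorem}

The same then holds for the convex hull taken without closure, since it lies between $[z,K]$ and $\conv(K\cup\{z\})$. The hypothesis of stability cannot be dropped.

\begin{theorem}\label{thm:example}
There is a convex body $K$ in a smooth complete Riemannian $3$-manifold such that, for $\varphi=1$,
\[
\limsup_{\delta\to0^+}\delta^{-1/2}\vol(\widehat\cI^\varphi_\delta(K)\setminus K)<c_3\int_{\partial K}H_2(K,x)^{1/4}\,\cH^2(\dd x).
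\]
\end{theorem}

\subsection{Convexity of weighted illumination bodies}

Illumination bodies are convex in $\RR^n$ and, by \cite[Thm.~1.3]{ABW}, in the hyperbolic plane. It is conjectured in \cite[Conj.~1.4]{ABW} that they are convex in hyperbolic spaces of all dimensions. We determine all weights with this property.

\begin{theorem}\label{thm:convex}
Let $M=U\subset\RR^n$ be open and convex, with the Euclidean metric, and let $\varphi:U\to(0,\infty)$ be continuous. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cI_\delta^\varphi(K)$ is convex for all convex bodies $K\subset U$ and all $\delta>0$.
\item[(b)] For every simplex $S\subset U$, the set $\cI_\delta^\varphi(S)$ is convex for some sequence $\delta\to0^+$.
\item[(c)] The function $\varphi^{-1/(n+1)}$ is concave if $n=2$, and affine if $n\ge3$.
\end{enumerate}
\end{theorem}

In the projective model of curvature $\lambda<0$, the volume density satisfies $\varphi^{-1/(n+1)}=\sqrt{1+\lambda|x|^2}$, which is concave but not affine. So the planar theorem of \cite{ABW} is a special case, and the conjecture is false.

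\begin{corollary}\label{cor:hyp}
Let $n\ge3$ and $\lambda<0$. For an open dense set of simplices $S$ in the $n$-dimensional space form of curvature $\lambda$, the illumination body of $S$ is nonconvex for all sufficiently small $\delta>0$.
\end{corollary}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} describes the boundary of a convex body. Theorems~\ref{thm:main} and~\ref{thm:hull} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:convex} and Corollary~\ref{cor:hyp} in Section~\ref{sec:convex}, and Theorem~\ref{thm:example} in the appendix.

\section{Preliminaries}\label{sec:prelim}

In a chart, $|\cdot|$ denotes the Euclidean norm and Lebesgue measure, and $J$ is the density of $\vol$. We write $y=(y',y_n)$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Geodesics in a chart}

We use the following standard facts; see \cite{BCS,Wh}. Geodesics solve $\ddot\gamma=\Gamma(\gamma,\dot\gamma)$, where $\Gamma(p,w)$ is $C^1$, smooth for $w\neq0$, and positively $2$-homogeneous in $w$. In the Riemannian case it is quadratic in $w$. Short geodesics are the unique minimizers between their endpoints. Near the diagonal, $\exp_p^{-1}(q)$ is $C^1$ in $(p,q)$ and smooth for $p\ne q$. The differential of $\exp_p$ at $w$ tends to the identity as $w\to0$, locally uniformly in $p$.

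By Taylor's formula, the exponential map and the geodesic midpoint satisfy
\begin{align}
\exp_p(w)&=p+w+\tfrac12\Gamma(p,w)+O(|w|^3),\label{eq:exp}\\
m(p,q)&=\tfrac12(p+q)-\tfrac18\Gamma(p,q-p)+O(|q-p|^3).\label{eq:mid}
\end{align}
If $A$ is convex, $p\in A$, and $o\in\interior A$ is close to $p$, then the geodesic from $p$ to $o$ lies in $\interior A$ except possibly at $p$. This follows by varying $o$.

A point $w$ lies on a minimizing geodesic from $z$ to $y$ exactly when $d(z,w)+d(w,y)=d(z,y)$. Hence $\{(z,w):w\in[z,K]\}$ is closed and $V$ is Borel. The closed convex sets form a Borel set in the Fell topology, so $\{(z,w):w\notin\conv(K\cup\{z\})\}$ is analytic and $\widehat V$ is Lebesgue measurable.

\subsection{The boundary of a convex body}

In the Riemannian case the next lemma appears in \cite{ASW}, where it is deduced from \cite{Ly}.

\begin{lemma}\label{lem:chart}
Each $x_0\in\partial K$ has a chart in which $K=\{u\le0\}$, where $u(y)=f(y')-y_n$ and $f$ is convex and Lipschitz.
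\end{lemma}

\begin{proof}
By the remark after \eqref{eq:mid}, the closure of $\interior K$ is relatively open in the connected set $K$, so it equals $K$. Choose $o\in\interior K$ near $x_0$ and put $e=\exp_{x_0}^{-1}(o)$. There is $\rho>0$ such that $\exp_p(tv)\in K$ whenever $p\in K$ is near $x_0$, $|v-e|\le2\rho$ and $0\le t\le1$. By \eqref{eq:exp}, $p+tv\in K$ for these $p$, for $|v-e|\le\rho$ and $0\le t\le t_0$. This uniform cone condition makes $K$ locally the epigraph of a Lipschitz function $f$ in the direction $e$, which we take as $e_n$.

The midpoint of $(a,f(a))$ and $(b,f(b))$ lies in $K$. So \eqref{eq:mid} gives
\[
f\left(\tfrac{a+b}2\right)\le\tfrac12(f(a)+f(b))+C|a-b|^2 .
\]
Hence $f+4C|\cdot|^2$ is convex, and we replace $y_n$ by $y_n+4C|y'|^2$.
\end{proof}

Call $x=(a,f(a))$ \emph{normal} if $f$ has a second-order Taylor expansion at $a$. By Alexandrov's theorem almost every boundary point is normal. With $\vartheta=|\dd u|_g$, the area element of $\partial K$ is $J\vartheta\,\dd a$.

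Fix a normal point $x$. After a translation and a shear, which change neither $u$ nor $J$, we have $x=0$ and $f(b)=\frac12Q(b)+o(|b|^2)$ for a quadratic form $Q$. Put
\[
q(v)=Q(v)-\Gamma_n(0,(v,0)),\qquad z=x-he_n .
\]
Since $\Gamma_n(0,w)=\Gamma_n(0,(w',0))+O(|w||w_n|)$, formula \eqref{eq:exp} gives, as $(h,w)\to0$,
\begin{equation}\label{eq:u}
u(\exp_zw)=h-w_n+\tfrac12q(w')+o(|w'|^2+|w_n|).
\end{equation}

We have $q\ge0$. Otherwise, by \eqref{eq:u} with $h=0$, some point $\exp_x(t(v,0))$ with small $t$ lies in $\interior K$. For small $\epsilon>0$, the geodesic with initial velocity $(v,-\epsilon)$ would then leave $K$ and return to it while still minimizing.

It now follows from \eqref{eq:u} that $k_x=q/\vartheta$. Therefore
\begin{equation}\label{eq:D}
\vol_{n-1}(D_x)=J\vartheta^{\frac{n+1}2}|\{q\le1\}|,\qquad
|\{q\le1\}|=\frac1{n-1}\int_{\mathbb S^{n-2}}q^{-\frac{n-1}2}.
\end{equation}
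If $q(v_0)=0$ for a unit vector $v_0$, then $q(v)\le C|v-v_0|^2$ on the sphere, and the last integral diverges. So $H_{n-1}(K,x)>0$ if and only if $q(v)>0$ for all $v\neq0$.

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

As in \cite{SW,W,ABW,ASW}, we combine a pointwise limit with a majorant given by the rolling function. First we must exclude distant points. This is where \cite{ASW} uses the Ricci bound. We use instead the idea behind Mather's graph theorem \cite{Ma}: the direction of a family of minimizers is a Lipschitz function of the position.

\begin{lemma}\label{lem:far}
For every neighborhood $N$ of $K$ we have $\inf_{z\notin N}V(z)>0$.
\end{lemma}

\begin{proof}
Let $\rho(w)=\min_{y\in K}d(w,y)$. Choose $\epsilon>0$ so small that $\{\rho\le4\epsilon\}$ is a compact subset of $N$, and that $d$ is smooth near all pairs of points of this set at distance $\epsilon$. For $z\notin N$ let
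\[
E=\{w\in[z,K]:\epsilon\le\rho(w)\le2\epsilon\}.
\]
We bound $\vol(E)$ from below, with constants independent of $z$.

Let $w=\gamma(t)\in E$, where $\gamma$ is a unit speed minimizer from $z$ to $K$. The points $w^\pm=\gamma(t\pm\epsilon)$ are defined, and $\ell=d(z,\cdot)$ satisfies
\[
\ell(w^+)-d(p,w^+)\le\ell(p)\le\ell(w^-)+d(w^-,p),
\]
with equality at $p=w$. Both bounds are uniformly $C^2$ near $w$. So, in a finite atlas and on a neighborhood of $w$ of fixed size,
\[
|\ell(p)-\ell(w)-\xi_w(p-w)|\le C|p-w|^2,
\]
where $\xi_w$ is the Legendre transform of $\dot\gamma(t)$. For nearby $w,\tilde w\in E$ and $|k|=|w-\tilde w|$, expand $\ell(\tilde w+k)-\ell(\tilde w)$ about both points. This gives $|\xi_w-\xi_{\tilde w}|\le C|w-\tilde w|$. Thus $X(w)=\dot\gamma(t)$ is well defined on $E$ and is locally Lipschitz with a uniform constant.

Let $L=2\epsilon+\operatorname{diam}K$. For $0\le s\le L$, let $E_s$ be the set of $w\in E$ whose geodesic in the direction $X(w)$ stays in $\{\rho\le2\epsilon\}$ up to time $s$. By compactness, the maps $\Psi_s(w)=\exp_w(sX(w))$ on $E_s$ are locally Lipschitz with a uniform constant. Hence $\vol(\Psi_s(E_s))\le C\vol(E)$.

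Given $y\in K$, take a minimizer $\gamma$ from $z$ to $y$, and let $t_0$ be the last time at which $\rho(\gamma)=2\epsilon$. Then $\gamma([t_0,t_0+\epsilon])\subset E$, and the length of $\gamma$ after $t_0$ is at most $L$. So $y\in\Psi_s(E_s)$ for an interval of $s$ of length $\epsilon$. Fubini's theorem gives $\epsilon\vol(K)\le CL\vol(E)$. Finally, $\varphi$ is bounded below on $\{\rho\le2\epsilon\}$.
\end{proof}

Fix a chart about $x_0$ as in Lemma~\ref{lem:chart}. The intersection $K'$ of $K$ with a small closed coordinate ball about $x_0$ is a Euclidean convex body. Let $r(x)$ be the largest radius of a ball in $K'$ that contains $x\in\partial K'$. By \cite{SW},
\begin{equation}\label{eq:roll}
\int_{\partial K'}r^{-\alpha}\,\dd\cH^{n-1}<\infty\qquad\text{for }0\le\alpha<1.
\end{equation}

\begin{lemma}\label{lem:bound}
There are $c,h_0>0$ such that $V(x-he_n)\ge c\,h^{\frac{n+1}2}r(x)^{\frac{n-1}2}$ for all $x\in\partial K$ near $x_0$ and all $0<h<h_0$.
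\end{lemma}

\begin{proof}
Let $z=x-he_n$, and let $\nu$ be a Euclidean outer unit normal of $K'$ at $x$. Then $(z-x)\cdot\nu\ge ch$. If $h\le r(x)$, let $A$ be the cap of height $h$ at $x$ of the largest ball in $K'$ containing $x$. Otherwise let $A=x+h(K'-x)$. In both cases $A\subset K$ and $|A|\ge ch^{(n+1)/2}r(x)^{(n-1)/2}$, and all $y\in A$ satisfy
\[
|y-z|^2\le Ch,\qquad (y-x)\cdot\nu\ge-Ch .
\]
By \eqref{eq:exp}, the point $y_t=\exp_z(t\exp_z^{-1}y)$ satisfies $(y_t-x)\cdot\nu\ge(1-t)ch-tCh$. For a small fixed $t$ this is positive, so $y_t\in[z,K]\setminus K$. The map $y\mapsto y_t$ is injective and has Jacobian at least $t^n/2$.
\end{proof}

\begin{lemma}\label{lem:limit}
At every normal point $x$,
\[
\lim_{h\to0^+}\frac h{V(x-he_n)^{\frac2{n+1}}}=s(x):=c_n\,\vartheta(x)H_{n-1}(K,x)^{\frac1{n+1}}\varphi(x)^{-\frac2{n+1}}.
\]
\end{lemma}

\begin{proof}
Use the coordinates of \eqref{eq:u}, and put $T_h(v,p)=(\sqrt h\,v,hp)$ and
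\[
A=\{(v,p):q(v)<2,\ \sqrt{2q(v)}<p<1+q(v)/2\}.
\]
In polar coordinates,
\begin{equation}\label{eq:A}
|A|=\int_{\{q<2\}}\left(1-\sqrt{q/2}\right)^2\dd v=\frac{2^{\frac{n+1}2}}{n(n+1)}|\{q\le1\}|.
\end{equation}
By \eqref{eq:D}, it suffices to prove that $h^{-(n+1)/2}V(z)\to\varphi(x)J(x)|A|$.

Let $A_h$ be the set of $(v,p)$ such that $T_h(v,p)$ lies in a fixed small ball and $\exp_zT_h(v,p)\in[z,K]\setminus K$. By \eqref{eq:u}, locally uniformly,
\[
h^{-1}u(\exp_zT_h(v,p))\to\phi(v,p):=1-p+q(v)/2 .
\]
If $(v,p)\in A$, then $\phi(v,p)>0$, and $\phi(\tau v,\tau p)<0$ for some $\tau>1$. So $(v,p)\in A_h$ for small $h$. Fatou's lemma gives the lower bound, which settles the case $|A|=\infty$.

Now suppose that $q>0$ off the origin. By convexity, a minimizer from $z$ to $K$ stays in $K$ once it has met $K$. Hence $[z,K]\setminus K$ is covered by minimizers that meet $K$ only at their endpoint.

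The lengths of these minimizers tend to $0$ uniformly as $h\to0$. Otherwise their initial unit vectors converge along a sequence to some $w$, and their endpoints to some $y\in K$. For small $t$, the point $p=\exp_x(tw)$ is then not in $\interior K$, and it satisfies $d(x,p)+d(p,y)=d(x,y)$. So $p\in\partial K$ for all small $t$. By \eqref{eq:u} this forces $w_n=0$ and $q(w')=0$, a contradiction.

Write such a minimizer as $\exp_z(tw)$, $0\le t\le1$. From $u(\exp_zw)=0$ and \eqref{eq:u} we get $w_n=O(h+|w'|^2)$, and then
\[
0<2u(\exp_z(w/2))-u(\exp_zw)=h-\tfrac14q(w')+o(h+|w'|^2).
\]
Thus $T_h^{-1}w$ is bounded. So the sets $A_h$ are uniformly bounded and parametrize all of $[z,K]\setminus K$.

If $(v,p)\neq0$ lies in $A_h$ for a sequence $h\to0$, then $\phi(v,p)\ge0$ and $\phi(\tau v,\tau p)=0$ for some $\tau\ge1$. Either $\tau=1$ and $p=1+q/2$, or
\[
\sqrt{2q}\le p=\frac1\tau+\frac{\tau q}2\le1+\frac q2\quad\text{and}\quad q\le\frac2\tau<2 .
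\]
In both cases $(v,p)$ lies in $A$ or on one of two graphs. Hence $1_{A_h}\to1_A$ almost everywhere, and dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:far} and a partition of unity, we may assume that $\psi$ is supported in a small neighborhood of $x_0$. With $x=(a,f(a))$ and $z=x-\delta^{2/(n+1)}se_n$,
\begin{equation}\label{eq:fibre}
\delta^{-\frac2{n+1}}\vol^\psi(\cI_\delta^\varphi(K)\setminus K)=\iint_{s>0}1_{\{V(z)\le\delta\}}\,\psi(z)J(z)\,\dd s\,\dd a .
\end{equation}
By Lemma~\ref{lem:bound}, the integrand vanishes unless $s\le Cr(x)^{-(n-1)/(n+1)}$. This region has finite measure by \eqref{eq:roll}. By Lemma~\ref{lem:limit}, the integrand tends almost everywhere to $1_{\{s<s(x)\}}\psi(x)J(x)$. Since the area element is $J\vartheta\,\dd a$, dominated convergence gives \eqref{eq:main}.
\end{proof}

The same argument applies when the integrand in \eqref{eq:fibre} is multiplied by a bounded Borel function of $a$. We use this in the appendix.

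\subsection{Proof of Theorem~\ref{thm:hull}}

The difficulty is that a nonsmooth body admits no obvious local convex enlargement, so the hull may spread along $\partial K$. We show that its thickness decays rapidly away from $z$. The first lemma says that $u$ is almost convex along geodesics.

\begin{lemma}\label{lem:visc}
Near $x_0$ there is a constant $C_0$ with the following property. Let $\gamma$ be a geodesic with $|\dot\gamma(0)|=1$, and let $\zeta$ be a $C^2$ function with $u\circ\gamma\le\zeta$ near $0$ and equality at $0$. Then $\zeta''(0)\ge-C_0(|\zeta(0)|+|\zeta'(0)|)$.
\end{lemma}

\begin{proof}
The curve $\sigma=\gamma+\zeta e_n$ lies in $K$, and $\sigma(0)\in\partial K$. Also $|\zeta'(0)|$ is at most the Lipschitz constant of $u$. By \eqref{eq:mid}, the midpoint of $\sigma(-t)$ and $\sigma(t)$ is
\[
\sigma(0)+\tfrac{t^2}2\bigl(\ddot\sigma-\Gamma(\sigma,\dot\sigma)\bigr)(0)+o(t^2),
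\]
and $\ddot\sigma-\Gamma(\sigma,\dot\sigma)=\zeta''e_n+O(|\zeta|+|\zeta'|)$ at $0$. Since $u\le0$ at the midpoint and $f$ is Lipschitz, the claim follows.
\end{proof}

Fix a normal point $x$ with $H_{n-1}(K,x)>0$. Let $z=x-he_n$ and $\hK=\conv(K\cup\{z\})$. In the coordinates of \eqref{eq:u}, subtract the quadratic form $\frac12\Gamma_n(0,(y',0))$ from $y_n$, and then change $y'$ linearly. This achieves
\[
\Gamma_n(0,(v,0))=0,\qquad f(y')=\tfrac12|y'|^2+o(|y'|^2),\qquad q(v)=|v|^2 .
\]
The function $f$ is now only semiconvex, and Lemma~\ref{lem:visc} still applies.

Let $R$ be fixed. On $\{|y'|\le R\sqrt h\}$, semiconvexity shows that $f$ has Lipschitz constant $O(\sqrt h)$. Moreover,
\begin{equation}\label{eq:flat}
\Gamma_n(y,v)=O(\sqrt h\,|v|^2)\quad\text{if }|y|=O(\sqrt h)\text{ and }|v_n|=O(\sqrt h\,|v|).
\end{equation}
The midpoint argument of Lemma~\ref{lem:chart} therefore shows that $f+C\sqrt h\,|\cdot|^2$ is convex on this ball.

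Write $y=(\sqrt h\,b,hs)$, and put
\[
f_h(b)=f(\sqrt h\,b)/h,\qquad u_h=u/h=f_h(b)-s,\qquad\tau=h^{1/4}.
\]
Then $f_h\to|b|^2/2$ locally uniformly, and $z$ has coordinates $(b,s)=(0,-1)$. A point lies \emph{over} a set $B$ if $b\in B$ and $|y_n|\le\rho_0$, where $\rho_0$ is small and fixed. By stability, $\hK\subset K_{Ch}$. So $u_h\le C$ on $\hK$ near $x$, and $\hK$ contains no point over a bounded set with $y_n=-\rho_0$.

\begin{lemma}\label{lem:cut}
Given $R$ and $C_1$, the following holds for all small $h$. Let $B\subset\{|b|<R\}$ be an open ball and let $0<\eta\le1$. Let $\lambda(b)=\ell(b)+\tau|b|^2$, where $\ell$ is affine with coefficients bounded by $C_1$, and put
\[
\Psi=u_h-\eta(f_h-\lambda).
\]
Suppose that $u_h\le C_1\eta$ on $\hK$ over $\overline B$, that $\Psi\le0$ on $K\cup\{z\}$ over $B$, and that $\Psi\le0$ on $\hK$ over $\partial B$. Then $\Psi\le0$ on $\hK$ over $B$.
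\end{lemma}

\begin{proof}
Remove from $\hK$ the points over $B$ at which $\Psi>0$. The remaining set is closed and contains $K\cup\{z\}$, so it suffices to show that it is convex. If it is not, then $\Psi$ has a positive local maximum along a geodesic $\gamma$ in $\hK$, at a point $\gamma(0)$ over $B$. Normalize $v=\dot\gamma(0)$ so that $|v|=1$.

At this point $-C\eta\le u_h\le C_1\eta$. Hence $|u|\le C\eta h$ and $|\gamma(0)|=O(\sqrt h)$. Write
\[
h\Psi=(1-\eta)u+\eta w,\qquad w=h\lambda(y'/\sqrt h)-y_n .
\]
The function $h\Psi+y_n$ has Lipschitz constant $O(\sqrt h)$, so maximality gives $v_n=O(\sqrt h)$. By \eqref{eq:flat}, the derivatives of $w\circ\gamma$ at $0$ are
\[
w'=O(\sqrt h),\qquad w''=2\tau|v'|^2+O(\sqrt h).
\]
If $\eta<1$, apply Lemma~\ref{lem:visc} to $\zeta=(h\Psi(\gamma(0))-\eta\,w\circ\gamma)/(1-\eta)$. This gives $w''\le C_0(|u|/\eta+|w'|)=O(\sqrt h)$. If $\eta=1$, then $w''\le0$. Both contradict $\tau=h^{1/4}$.
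\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
We have $\widehat V\ge V$. So Lemmas~\ref{lem:far} and~\ref{lem:bound} hold for $\widehat V$, and so does Lemma~\ref{lem:limit} at points where $H_{n-1}=0$. It remains to show, at the point $x$ fixed above, that
\begin{equation}\label{eq:goal}
\limsup_{h\to0^+}h^{-\frac{n+1}2}\widehat V(z)\le\varphi(x)J(x)|A|.
\end{equation}

\emph{Step 1: the shape near $z$.} Let
\[
p(b)=\sup_{|\xi|\ge\sqrt2}\left(\xi\cdot b-\tfrac12|\xi|^2\right).
\]
This equals $\sqrt2|b|-1$ for $|b|\le\sqrt2$, and $|b|^2/2$ otherwise. Fix $|\xi|\ge\sqrt2$ and $\epsilon>0$. Apply Lemma~\ref{lem:cut} with $\eta=1$, with $\ell=\xi\cdot b-|\xi|^2/2-\epsilon$, and with a large ball $B$ about $0$. For small $h$ we have $\lambda\le f_h$ on $B$ and $\lambda(0)\le-1$, and $f_h-\lambda$ exceeds on $\partial B$ the a priori bound for $u_h$. Hence $s\ge\ell(b)$ on $\hK$ over $B$.

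Using finitely many $\xi$, we get $s\ge p(b)-o(1)$ on $\hK$, uniformly over any fixed ball. By \eqref{eq:A}, $\int(|b|^2/2-p(b))\,\dd b=|A|$. So the part of $\hK\setminus K$ over any fixed ball obeys the bound \eqref{eq:goal}.

\emph{Step 2: decay.} For $0\le i\le2n$, let $m_i$ be the supremum of $\max(u_h,0)$ on $\hK$ over the annulus $2+i\le|b|\le4n+2-i$. By Step 1, $m_0=o(1)$. We claim that $m_{i+1}\le8\tau m_i$, and may assume $m_i>0$.

Let $a$ lie in the annulus with index $i+1$, and let $B$ be the unit ball about $a$. Since $f_h+C\sqrt h\,|b|^2$ is convex and tends to $|b|^2/2$, there is an affine function $\ell_a$ with
\[
\ell_a(a)=f_h(a),\qquad f_h\ge\ell_a-C\sqrt h\ \text{ on }B,\qquad\nabla\ell_a=a+o(1),
\]
uniformly in $a$. Put $\lambda=\ell_a+\tau|b-a|^2-2\tau$ and $\eta=4m_i$. Then $\lambda\le f_h$ on $B$ and $f_h-\lambda\ge1/4$ on $\partial B$, and $z$ does not lie over $B$. By Lemma~\ref{lem:cut}, on $\hK$ over $a$ we have
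\[
u_h\le\eta\,(f_h(a)-\lambda(a))=8\tau m_i .
\]
This proves the claim, and so $m_{2n}=O(h^{n/2})$.

\emph{Step 3: the distant part.} Let $Y$ be the closed cylinder over $\{|b|\le2n+2\}$. By Step 2, $\hK\cap\partial Y\subset K_t$ with $t=Ch^{1+n/2}$. The closed set $\hK\cap(Y\cup\conv K_t)$ is convex. Indeed, a minimizer between two of its points lies in $\hK$, and each maximal subarc outside $Y$ has both ends in $\conv K_t$. This set contains $K\cup\{z\}$, so it equals $\hK$.

By stability, $\hK\setminus Y\subset K_{Ct}$. Since $\partial K$ is Lipschitz, $\vol(K_{Ct}\setminus K)=O(t)=o(h^{(n+1)/2})$. Together with Step 1 this proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of additional results}\label{sec:convex}

Let $\Phi(p_0,\dots,p_n)$ be the mean of $\varphi(\sum t_ip_i)$ over the standard simplex. It is symmetric and continuous on $U^{n+1}$. Let $S$ be a simplex with vertices $v_0,\dots,v_n$ and barycentric coordinates $\beta_i$. Summing over the facets visible from $z$ gives
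\begin{equation}\label{eq:simplex}
V(z)=|S|\sum_{i=0}^n\max(-\beta_i(z),0)\,\Phi_i(z),
\end{equation}
where $\Phi_i(z)$ is $\Phi(v_0,\dots,v_n)$ with $v_i$ replaced by $z$.

\subsection{Dimension at least three}

\begin{lemma}\label{lem:ridge}
Let $n\ge3$. If $\cI_\delta^\varphi(S)$ is convex for a sequence $\delta\to0^+$, then
\[
\Delta(v_0,\dots,v_n):=\Phi_0(v_2)\Phi_1(v_3)-\Phi_0(v_3)\Phi_1(v_2)=0 .
\]
\end{lemma}

\begin{proof}
Let $x$ lie in the relative interior of the face spanned by $v_2,\dots,v_n$, and let $\alpha_0,\alpha_1\ge0$. The point
\[
z=x+\frac\delta{|S|}\bigl(\alpha_0(v_2-v_0)+\alpha_1(v_2-v_1)\bigr)
\]
is affine in $(x,\alpha)$. By \eqref{eq:simplex}, $V(z)/\delta\to\alpha_0\Phi_0(x)+\alpha_1\Phi_1(x)$. Hence the set of $(x,\alpha)$ where this limit is at most $1$ is convex.

In particular, $a=1/\Phi_0$ and $b=1/\Phi_1$ are concave on the face. Taking the midpoint of $(x+w,a(x+w),0)$ and $(x-w,0,b(x-w))$ gives
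\[
\frac{a(x+w)}{a(x)}+\frac{b(x-w)}{b(x)}\le2
\]
for all small $w$ parallel to the face. So $\nabla\log a=\nabla\log b$ wherever both exist. Both functions are locally Lipschitz, so $a/b$ is constant. By continuity, $\Delta=0$.
\end{proof}

\begin{lemma}\label{lem:ode}
If $\Delta\equiv0$ on $U^{n+1}$, then $\varphi^{-1/(n+1)}$ is affine.
\end{lemma}

\begin{proof}
Fix $o\in U$ and a direction $e$, and let $p=o+te\in U$ with $t>0$. Let $m_k(t)$ be the value of $\Phi$ with $k$ arguments equal to $p$ and the others equal to $o$. For $1\le k\le n$,
\[
m_k(t)=\frac{n!\,t^{-n}}{(k-1)!\,(n-k)!}\int_0^ts^{k-1}(t-s)^{n-k}\varphi(o+se)\,\dd s .
\]
Differentiation gives $tm_k'=k(m_{k+1}-m_k)$ for $k=1,2$. Therefore
\[
t^2(m_1m_1''-2m_1'^2)=2(m_1m_3-m_2^2).
\]
The right side is $2\Delta(o,p,p,o,\dots,o)=0$. So $1/m_1$ is affine, say $m_1=\varphi(o)/(1+ct)$. Then
\[
\varphi(o+te)=\frac1{n!}\frac{\dd^n}{\dd t^n}(t^nm_1)=\varphi(o)(1+ct)^{-(n+1)} .
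\]
Thus $\varphi^{-1/(n+1)}$ is affine on every segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex} for $n\ge3$, and of Corollary~\ref{cor:hyp}]
Clearly (a) implies (b). Since nondegenerate simplices are dense, the two lemmas show that (b) implies (c).

Let $\varphi=\ell^{-(n+1)}$ with $\ell$ affine, and fix $o\in U$. The projective map $x\mapsto(x-o)/\ell(x)$ preserves segments in $U$ and has Jacobian $\ell(o)\varphi$. So it maps $\cI_\delta^\varphi(K)$ onto the intersection of the image of $U$ with a classical illumination body. The latter is convex \cite{W}, and (a) follows.

For the hyperbolic density, $\Delta$ is real-analytic on $U^{n+1}$, and it does not vanish identically by Lemma~\ref{lem:ode}. So $\Delta\neq0$ on an open dense set, and Lemma~\ref{lem:ridge} gives the corollary.
\end{proof}

\subsection{The plane}

For positive functions $w_\alpha$ and a measure $\dd\alpha$, the Cauchy--Schwarz inequality gives
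\begin{equation}\label{eq:harm}
\Bigl(\int w_\alpha^{-1}\,\dd\alpha\Bigr)^{-1}=\inf\Bigl\{\int\theta_\alpha^2w_\alpha\,\dd\alpha:\int\theta_\alpha\,\dd\alpha=1\Bigr\}.
\end{equation}
So the left side is concave whenever all $w_\alpha$ are concave.

\begin{proof}[Proof of Theorem~\ref{thm:convex} for $n=2$]
Assume (b). The scaling argument of Lemma~\ref{lem:ridge}, applied to an edge of a triangle, shows that $1/\Phi(\cdot,p,q)$ is concave on $[p,q]$ for all $p,q\in U$. By \eqref{eq:harm}, this property passes to mollifications of $\varphi$, so we may assume that $\varphi$ is smooth. The property says that $\Phi\Phi''\ge2\Phi'^2$ along the segment. As $p,q\to x$ along a line, $\Phi$, $\Phi'$ and $\Phi''$ tend to $\varphi$, $\varphi'/3$ and $\varphi''/6$. Hence $\varphi\varphi''\ge\frac43\varphi'^2$, which is (c).

Assume (c). We first show that $1/\Phi(\cdot,p,q)$ is concave on all of $U$. Extend $\varphi^{-1/3}$ to a concave $1$-homogeneous function $\omega$ on the cone over $U\times\{1\}$, and write $X=(x,1)$ and $Z=(z,1)$. The function $t\mapsto\omega(X+tZ)$ increases strictly from $\omega(X)$ to $\infty$. Let $t_c(z)$ be the time at which it equals $c$. Then
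\[
\int_0^1s\,\varphi(sx+(1-s)z)\,\dd s=\int_0^\infty\omega(X+tZ)^{-3}\,\dd t=\int_{\omega(X)}^\infty3c^{-4}\,t_c(z)\,\dd c .
\]
For $\sigma>0$, we have $\sigma\le1/t_c(z)$ if and only if $\omega(\sigma X+Z)\ge c\sigma$. This is a convex condition on $(z,\sigma)$, so $1/t_c$ is concave. Now $\Phi(z,p,q)$ is twice the mean of the left side over $x\in[p,q]$, and \eqref{eq:harm} proves the claim.

Next we compare $V$ with the areas of triangles, as in \cite[Sec.~4.1]{ABW}. For distinct $p,q\in K$, let $P$ be one of the closed half-planes bounded by the line through them. Let $a(z)$ be the signed Euclidean area of the triangle $zpq$, positive in the interior of $P$. Then
\[
V(z)\ge a(z)\Phi(z,p,q)-\vol^\varphi(K\cap P).
\]
For $z\notin K$, equality holds if $z\in P$ and $p,q$ are contact points of the two supporting lines of $K$ through $z$. So $\cI_\delta^\varphi(K)$ is the intersection of the sets
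\[
\left\{z\in U:a(z)\le\frac{\delta+\vol^\varphi(K\cap P)}{\Phi(z,p,q)}\right\}.
\]
Each of them is convex, which proves (a).
\end{proof}

\appendix
\section{A geometric example: proof of Theorem~\ref{thm:example}}

We cut a dense family of thin channels into a convex surface. An enlargement of the body propagates along the channels, as for the heat equation. It then reaches a closed geodesic in the boundary, where no small convex enlargement is possible.

\subsection{Construction of the body}

Let $\TT=\RR/10\mathbb Z$ and $M=\TT^2\times\RR$, with coordinates $(x,y,t)$. Choose smooth functions $\alpha\ge0$ and $\beta>0$ of $x\in\TT$, with $\alpha=1$ and $\beta=4-x$ on $[-1,2]$, and with $\alpha=0$ near $x=5$. Let $\theta(x)=e^{-1/(x(1-x))}$ on $(0,1)$ and $\theta=0$ elsewhere. Then $|\theta'|<1$ and
\begin{equation}\label{eq:theta}
|\theta^{(i)}|\le C_i\,\theta\,|\log\theta|^{2i}.
\end{equation}
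Let $\chi(t)$ be a cutoff that equals $1$ for $|t|\le1/4$ and is supported in $|t|<1/2$. For a small fixed $\varepsilon>0$ put
\begin{align*}
A&=\alpha\bigl((\dd x+\beta\,\dd y)^2+\theta\,\dd y^2\bigr),\\
g_0&=\dd x^2+\dd y^2+\dd t^2+\varepsilon\chi(t)(2tA-t^2\dd y^2).
\end{align*}
The surface $\{t=0\}$ has second fundamental form $\II=\varepsilon A$. All second fundamental forms are taken with respect to the upward normal.

\begin{lemma}\label{lem:channel}
Let $b\in\TT$ and $k\ge2$. For all small $\sigma>0$, write $\eta=(y-b)/\sigma$. There are smooth functions $G,P$ of $(x,y)$ on the strip $|\eta|\le1$ such that, for the metric $g=g_0+2\chi(t)(t+G)P\,\dd y^2$, the following hold.
\begin{enumerate}
\item[(i)] $P$ is supported in $\{-\frac12\le x\le\frac32,\ |\eta|<1\}$, and $\|g-g_0\|_{C^k}+\|G\|_{C^1}=O(\sigma)$.
\item[(ii)] $G=0$ unless $0<x<1$. Also $G\ge0$ for $|\eta|\le\frac14$, and $G\le0$ for $|\eta|\ge\frac34$.
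\item[(iii)] $\II\ge0$ on $\{t=-G\}$ for $|\eta|\le\frac34$, and $\II\ge0$ on $\{t=0\}$ for $|\eta|\ge\frac14$.
\item[(iv)] For $-1\le x\le2$ and $|\eta|<\frac18$, the form $\II$ of $\{t=-G\}$ has rank one. Its null curves are transversal to $\{\eta=0\}$ and have nonzero geodesic curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=t+G$. Let $B$ be the restriction of the $g_0$-Hessian of $u$ to the graph $\{u=0\}$, written in the coordinates $x,y$. It is a positive multiple of $\II$, and it equals $D^2G$ plus a smooth function of $(x,G,DG)$. For $x\in[-1,2]$ and small values of $G,DG,G_{xx},G_{xy}$, we have $B_{xx}>0$ and
\[
S[G]:=B_{yy}-B_{xy}^2/B_{xx}=G_{yy}+\Theta(x,G,DG,G_{xx},G_{xy}),
\]
where $\Theta$ is smooth and $\Theta(x,0)=\varepsilon\theta$.

Let $N=k+1$. We solve $S=0$ to order $N$ in $\sigma$ with a function $\sigma^2\widetilde G$, where
\[
\widetilde G=\sum_{i=0}^N\sigma^iG_i(x,\eta),\qquad G_0=\varepsilon\theta\left(\tfrac18-\tfrac12\eta^2\right).
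\]
For $i\ge1$, Taylor expansion of $\Theta$ prescribes $\partial_\eta^2G_i$ as a polynomial without constant term in $G_0,\dots,G_{i-1}$ and their derivatives, with coefficients smooth in $x$. We integrate with zero data at $\eta=0$. Then $S[\sigma^2\widetilde G]=O(\sigma^{N+1})$, together with all derivatives in $(x,\eta)$. Each $G_i$ is a finite linear combination of $\theta,\theta',\dots$ with smooth coefficients.

Let $\omega$ be a smooth cutoff with $0\le\omega\le1$, $\omega=0$ on $[0,1]$ and $\omega=1$ on $[2,\infty)$. Define
\[
G=\sigma^2\,\omega(\theta/\sigma^{N+1})\,\widetilde G .
\]
Where $\theta\ge\sigma^{N+1}$, \eqref{eq:theta} gives $\widetilde G=G_0+o(\theta)$ uniformly. This proves (ii). Where $\theta\le2\sigma^{N+1}$, \eqref{eq:theta} shows that $\theta$, $G/\sigma^2$ and all their derivatives in $(x,\eta)$ are $O(\sigma^{N+1/2})$. Hence $S=S[G]$ and all its derivatives in $(x,\eta)$ are $O(\sigma^{N+1/2})$ everywhere, and $S=0$ unless $0<x<1$. Also $G,DG,G_{xx},G_{xy}$ are $O(\sigma)$.

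Take cutoffs $\chi_1(\eta)$ and $\chi_2(x,\eta)$ with values in $[0,1]$. Let $\chi_1$ equal $1$ on $|\eta|\le\frac18$ and be supported in $|\eta|<\frac14$. Let $\chi_2$ equal $1$ on $[0,1]\times[-\frac34,\frac34]$ and have support as in (i). With $|\dd u|$ evaluated on the graph, put
\[
P=-\chi_1S/|\dd u|^2+(1-\chi_1)\chi_2\,\sigma^N .
\]
Then (i) holds. Since $g=g_0$ on the graph, passing from $g_0$ to $g$ adds exactly $|\dd u|^2P\,\dd y^2$ to $B$. So $S$ becomes $(1-\chi_1)(S+|\dd u|^2\chi_2\sigma^N)$. This is nonnegative for $|\eta|\le\frac34$ and vanishes for $|\eta|\le\frac18$. On $\{t=0\}$ we have $\II=\varepsilon A+P\,\dd y^2$, and $P\ge0$ for $|\eta|\ge\frac14$. This proves (iii) and the statement on the rank.

As $\sigma\to0$, the null direction tends uniformly to $e_0=-\beta\partial_x+\partial_y$, which gives transversality. Let $e$ be a unit null field, $e^\perp$ a unit tangent field orthogonal to it, and $\nu$ the normal. The Codazzi equation gives
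\[
R(e,e^\perp,e,\nu)=\pm\II(e^\perp,\nabla_ee).
\]
By (i), the left side tends, up to a nonzero factor, to the component $R(\partial_x,\partial_y,e_0,\partial_t)$ of the curvature of $g_0$ at $t=0$. By the Codazzi equation for $\{t=0\}$, this component is
\[
\pm\varepsilon(\partial_xA)(\partial_y,e_0)=\pm\varepsilon(\theta'-\beta)\neq0 .
\]
Hence $\nabla_ee\neq0$.
\end{proof}

Choose inductively disjoint closed intervals $I_j=[b_j-\sigma_j,b_j+\sigma_j]\subset\TT$, with dense union and total length less than $5$. Take $\sigma_j$ so small that Lemma~\ref{lem:channel} with $k=j+2$ gives functions $G_j,P_j$ for which the norms in (i) are at most $2^{-j}\varepsilon$. Adding all the perturbations to $g_0$ gives a smooth complete metric $g$, which is $O(\varepsilon)$-close to the flat metric in $C^2$.

Let $f=\max(0,G_j)$ on $\TT\times I_j$, and $f=0$ elsewhere. Then $f$ is Lipschitz. Put
\[
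K=\{-1\le t\le-f(x,y)\}.
\]

\begin{lemma}
If $\varepsilon$ is small, then $K$ is a convex body in $(M,g)$.
\end{lemma}

\begin{proof}
By (ii) and (iii), at each point of $\TT^2$ the function $f$ is touched from below by a smooth $\tilde f\in\{0,G_j\}$ such that $\{t=-\tilde f\}$ has $\II\ge0$ over that point. Put $\tilde u=t+\tilde f$. Consider a unit speed geodesic passing over this point. Move its position and velocity vertically until they are tangent to $\{\tilde u=0\}$. This does not affect $D^2\tilde f$, and it changes $\Gamma$ by $O(\varepsilon(|\tilde u|+|\tilde u'|))$. Hence
\[
\tilde u''\ge-C\varepsilon(|\tilde u|+|\tilde u'|).
\]
A minimizer between two points of $K$ can be parametrized by arclength $s$ in a subinterval of $[-5,5]$. Suppose that $(t+f)/\cos(s/10)$ had a positive maximum $m$ along it. At that point $|\tilde u|+|\tilde u'|\le2m$ and $\tilde u''\le-m/200$, a contradiction for small $\varepsilon$. So $t\le-f$ along the minimizer. Also $t\ge-1$ along it, because $g$ is flat for $t\le-1/2$.
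\end{proof}

\subsection{Propagation of contact}

Let $\hK\supset K$ be closed and convex, and let $Z=\partial K\setminus\interior\hK$. The next lemma is a version of Bony's maximum principle \cite{Bo}.

\begin{lemma}\label{lem:bony}
Let $\Sigma$ be a smooth open part of $\partial K$, and let $e$ be a smooth unit field on $\Sigma$ with $\II(e,e)=0$.
\begin{enumerate}
\item[(i)] If $w$ is smooth on $\Sigma$ and $w|_Z$ has a local maximum at $p\in Z\cap\Sigma$, then $\Hess_\Sigma w(e,e)\le0$ at $p$.
\item[(ii)] Every integral curve of $e$ that meets $Z$ lies in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not. After a small change of $w$, we may assume that $w(p)=0$ and that the maximum is strict. Take a small closed disc $D$ about $p$ on which $\Hess_\Sigma w(e,e)\ge c>0$. In Fermi coordinates over $\Sigma$, the graph of a function $\zeta$ has second fundamental form proportional to
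\[
\II-\Hess_\Sigma\zeta+O(|\zeta|+|\dd\zeta|^2).
\]
Consider the graphs of $\zeta=\mu(w+s)$ over $D$ for $-2\max_D|w|\le s\le0$. If $D$ and then $\mu>0$ are small, their second fundamental forms are negative in the direction $e$. Since $w<0$ on $Z\cap\partial D$, for small $\mu$ their boundaries lie in $\interior\hK$.

The lowest graph lies in $\interior K$, and the highest contains $p$. So there is a first graph that meets $\partial\hK$, at a point $q$ over the interior of $D$. The geodesic tangent to this graph at $q$ in the direction $e$ passes below the graph on both sides of $q$, and hence into $\interior\hK$. By convexity $q\in\interior\hK$, a contradiction.

(ii) Let $\{\phi>0\}$ be a coordinate disc in $\Sigma\setminus Z$ that touches $Z$ at $p$, with $\phi$ quadratic. Applying (i) to $\exp(\Lambda\phi)$ and letting $\Lambda\to\infty$ gives $\dd\phi(e)=0$ at $p$. By \cite[Thm.~2.1]{Bo}, a closed set is invariant under a Lipschitz vector field that is tangent to every exterior ball at its points of contact with the set.
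\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $z_0=(5,0,\frac14)$, and suppose that $z_0\notin\hK$. We show in three steps that $Z$ contains the set
\[
E=\Bigl\{(x,y,0):0<x<1,\ y\notin\textstyle\bigcup_jI_j\Bigr\}.
\]

First, $Z$ contains the circle $\{x=5,\ t=0\}$. Near this circle
\[
g=\dd x^2+\dd t^2+(1-\varepsilon t^2)\,\dd y^2\qquad\text{for }|t|\le\tfrac14,
\]
and $\II=0$ on $\partial K$. If one point of the circle were in $\interior\hK$, then by Lemma~\ref{lem:bony}(ii) all would be. So $\hK$ would contain $\{x=5,\ 0\le t\le c\}$ for some $c>0$. In the totally geodesic annulus $\{x=5\}$, geodesics tangent to a level $t\in(0,\frac14)$ have $\ddot t<0$. So each point slightly above the level $c$ lies on a short geodesic with both ends below that level. Thus $c$ could be increased up to $\frac14$, contradicting $z_0\notin\hK$.

Second, near $\{2\le x\le9,\ t=0\}$ the field $-\beta\partial_x+\partial_y$ is null for $\II$, and its integral curves cross the circle. By Lemma~\ref{lem:bony}(ii), $Z$ contains this whole band.

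Third, consider the central curve $\{y=b_j,\ -1\le x\le2\}$ of a channel in $\partial K$. Both its ends lie in the band, and hence in $Z$. Near the curve, let $w$ be constant along the null curves and equal to $x$ on the central curve. By Lemma~\ref{lem:channel}(iv), the function $\Hess_\Sigma w(e,e)=-\dd w(\nabla_ee)$ has no zero on the central curve. Suppose that it is positive. If the central curve were not contained in $Z$, then its complement of $Z$ would have a component with left endpoint $p\in Z$. By Lemma~\ref{lem:bony}(ii), $w|_Z$ would have a local maximum at $p$, contradicting Lemma~\ref{lem:bony}(i). If the sign is negative, use $-w$ and the right endpoint. So all central curves lie in $Z$. Their closure contains $E$, and $Z$ is closed, so $E\subset Z$.

Now let $z=(x,y,h)$, with $(x,y,0)\in E$ and $h>0$ small, and let $\hK=\conv(K\cup\{z\})$. The vertical line through $z$ is a geodesic that enters $\interior K$ at $(x,y,0)$. So this point lies in $\interior\hK$. By the above, $z_0\in\hK$, and therefore $\widehat V(z)\ge V(z_0)>0$. Thus, for small $\delta$, the set $\widehat\cI_\delta^\varphi(K)\subset\cI_\delta^\varphi(K)$ misses the vertical segments above $E$.

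The set $E$ has positive area. At almost every point of $E$, the second-order Taylor polynomial of $f$ vanishes and $\II=\varepsilon A$, so that $H_2=\varepsilon^2\theta>0$. By the remark after the proof of Theorem~\ref{thm:main}, the segments above $E$ contribute $c_3\int_EH_2^{1/4}\,\dd\cH^2>0$ to the limit \eqref{eq:main}. This contribution is absent for $\widehat\cI_\delta^\varphi(K)$, which proves the theorem.
\end{proof}

\end{document}
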